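\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathrm B}
\newcommand{\U}{\operatorname{U}}
\newcommand{\dcl}{\operatorname{dcl}}

\title{A local-to-global principle for the model theory of buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study buildings of arbitrary Coxeter type in the language of their residues. Under a homogeneity assumption, satisfied by all Kac--Moody buildings and all Coxeter complexes, the complete theory and the stability spectrum of a building are determined by its balls of finite radius. In particular, every Kac--Moody building over an algebraically closed field is $\omega$-stable. We compute its Lascar rank from the Coxeter diagram and prove a Lefschetz principle. This extends the $\omega$-stability of right-angled buildings to every crystallographic diagram.
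\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(W,\Gamma)$ be a Coxeter system with $\Gamma$ finite. We identify $\Gamma$ with the \emph{Coxeter diagram}, in which $\gamma$ and $\delta$ are adjacent when the order $m_{\gamma,\delta}$ of $\gamma\delta$ is at least $3$. For $J\subset\Gamma$, let $W_J$ be the subgroup generated by $J$. The set $J$ is \emph{spherical} if $W_J$ is finite. A \emph{building} of this type is a set $\Delta$ of \emph{chambers} with a $W$-valued distance $d$, subject to the axioms in \cite[Chapter 5]{AB}. Write $x\sim_Jy$ if $d(x,y)\in W_J$. The classes of $\sim_J$ are the \emph{$J$-residues}, and those of the relations $\sim_\gamma$ are the \emph{panels}.

A building is a first-order structure in two ways. Its \emph{chamber system} is the structure in the language $L_0=\{\sim_\gamma\}_{\gamma\in\Gamma}$, which only sees galleries of bounded length. The \emph{theory of the building} is taken in the language $L=\{\sim_J\}_{J\subset\Gamma}$, which describes the whole incidence geometry. If $J$ is not spherical, then $\sim_J$ is an infinite disjunction of $L_0$-formulae. A saturated model therefore has residues containing chambers which no gallery connects, and the main difficulty is to understand how such residues fit together.

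For spherical buildings the two languages are equivalent, and much is known. Kramer, Tent and Van Maldeghem \cite{KTV} studied the case of finite Morley rank. In rank two there are exotic $\omega$-stable examples \cite{Te00}, and the free generalised polygons are stable \cite{AT,PQ}. Non-spherical buildings entered stability theory through the free pseudospace \cite{BP,BMZ14,Te14}, which Tent recognised as a right-angled building. Baudisch, Martin-Pizarro and Ziegler \cite{BMZ} then proved that every right-angled building with infinite panels is $\omega$-stable. Their method was adapted to curve graphs in \cite{DKN}. It rests on the fact that two reduced words for the same element differ by commutations only. This fails as soon as a label $m_{\gamma,\delta}$ is neither $2$ nor $\infty$, and we know of no general result for such infinite Coxeter groups.

In this article we treat arbitrary diagrams. The assumption on the diagram is replaced by one on the automorphism group. A building is \emph{Levi transitive} if its group is transitive on chambers, and every residue of connected non-spherical type admits a transitive group of automorphisms which do not move the directions commuting with it (Definition \ref{D:levi}). Our main result is the following (\emph{cf.}\ Theorem \ref{T:main}).

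\begin{thmA}
Two Levi transitive buildings of the same type are elementarily equivalent if and only if their chamber systems are. For every infinite cardinal $\kappa$, a Levi transitive building is $\kappa$-stable if and only if its chamber system is.
\end{thmA}

Some homogeneity is needed: there are locally finite buildings with the independence property (Remark \ref{R:IP}).

A generalised Cartan matrix and a field $k$ determine a split Kac--Moody group \cite{Ti87}, and with it a building $\Delta(k)$, whose chambers are the points of the flag variety. Every diagram with labels in $\{2,3,4,6,\infty\}$ occurs in this way. The examples include the Bruhat--Tits building of $\mathrm{SL}_n(k((t)))$ and the buildings of indefinite types such as $E_{10}$. For a right-angled diagram and a countably infinite field, one obtains the building studied in \cite{BMZ}. We show that $\Delta(k)$ is as tame as $k$ (\emph{cf.}\ Theorem \ref{T:KM}).

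\begin{thmB}
Fix a generalised Cartan matrix.
\begin{enumerate}
\item For every $L$-sentence $\varphi$ there is a sentence $\psi$ in the language of rings such that, for all fields $k$, we have $\Delta(k)\models\varphi$ if and only if $k\models\psi$.
\item If $k$ is $\kappa$-stable, then so is $\Delta(k)$. In particular, every Kac--Moody building over an algebraically closed field is $\omega$-stable.
\end{enumerate}
\end{thmB}

Thus a sentence holds in $\Delta(\mathbb C)$ exactly when it holds in $\Delta(\overline{\mathbb F}_p)$ for all large primes $p$. The Kac--Moody group itself is only a tool. If $W$ is infinite, adding its action makes the structure unstable, since the stabilisers of the two ends of longer and longer galleries form a strictly descending chain.

The rank can be read off the diagram (\emph{cf.}\ Corollary \ref{C:finite} and Theorem \ref{T:rank}).

\begin{thmC}
Let $\Gamma$ be connected and non-spherical, and let $m$ be the least size of a non-spherical subset of\/ $\Gamma$. A Kac--Moody building of type $\Gamma$ over an algebraically closed field has Lascar rank $\omega^{|\Gamma|-m+1}$. A locally finite Levi transitive building of type $\Gamma$ is $\omega$-stable of Lascar rank $\omega^{|\Gamma|-m}$.
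\end{thmC}

The first rank is $\omega$ for affine types and $\omega^2$ for $E_{10}$. In the right-angled case $m=2$, and we recover the value $\omega^{|\Gamma|-1}$ of \cite{BMZ}. The second statement applies to the Coxeter complex of every irreducible infinite Coxeter system, whatever its labels.

The ample hierarchy, which motivated \cite{BMZ}, is a means of controlling interpretable groups. It gives no information here, since $\Delta(k)$ interprets the field $k$ whenever a label equals $3$, $4$ or $6$. Nevertheless, no exotic simple groups appear (\emph{cf.}\ Theorem \ref{T:groups}).

\begin{thmD}
Every infinite simple group interpretable in a saturated model of the theory of a Kac--Moody building over an algebraically closed field is algebraic. A locally finite Levi transitive building interprets no infinite group.
\end{thmD}

Our proof uses no calculus of words. We add the relations $\sim_J$ to $L_0$ one at a time, starting with the smallest. At each step, the new relation glues the connected components of the previous structure along a forest. The automorphism group allows us to fold this forest onto a single component, and so types in the new language are coded by types in the old one. The use of projections to detect a tree is familiar from the geometry of curve complexes. The piecewise defined automorphisms of Section \ref{S:forking} are modelled on Tits's independence property for trees \cite{Ti70} and on Caprace's wings \cite{Ca}.

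We do not decide whether there are stable buildings with infinite panels for the remaining non-crystallographic diagrams. Nor do we extend the equationality theorem of \cite{BMZ}.

\section{Buildings and projections}\label{S:buildings}

Fix $(W,\Gamma)$. Buildings need not be thick, and automorphisms preserve types. As in \cite{BMZ}, a \emph{letter} is a non-empty connected subset of $\Gamma$. A letter is \emph{essential} if it is not spherical. For $J\subset\Gamma$, let $J^\perp$ consist of the elements of $\Gamma\setminus J$ commuting with all of $J$, and set $J^+=J\cup J^\perp$. A letter contained in $J^+$ is contained either in $J$ or in $J^\perp$.

\begin{fact}[{\cite[Chapter 5]{AB}}]\label{F:basic}
The following hold in every building.
\begin{enumerate}[(a)]
\item There is a chain $x=x_0\sim_{K_1}x_1\cdots\sim_{K_n}x_n=y$ if and only if $d(x,y)\in W_{K_1}\cdots W_{K_n}$. For every $x$, the function $d(x,\cdot)$ takes all values in $W$.
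\item A residue $R$ contains a unique chamber $\pi_R(y)$ closest to a given chamber $y$. If $R$ has type $J$ and $y\sim_{J^\perp}z\in R$, then $\pi_R(y)=z$.
\item Let $R$ and $Q$ be residues of types $A$ and $K$. The distances from chambers of $R$ to chambers of $Q$ form a double coset $W_AwW_K$. If $w$ is its shortest element, then $\pi_R(Q)$ is a residue of type $A\cap wKw^{-1}$.
\end{enumerate}
\end{fact}

By (a), the relation $\sim_A$ is the composition, in any order, of the relations $\sim_K$ for the connected components $K$ of $A$. We also need a special case of Deodhar's description of normalisers.

\begin{fact}[{\cite[Proposition 5.5]{De}, see also \cite[Section 3.1]{Kr}}]\label{F:deodhar}
If $J$ is essential and $w\in W$ maps every simple root of $J$ to a simple root, then $w\in W_{J^\perp}$.
\end{fact}

\begin{lemma}\label{L:proj}
Let $R$ be a residue of type $A$, and suppose that $y\sim_Ky'$.
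\begin{enumerate}
\item We have $\pi_R(y)\sim_I\pi_R(y')$ for some $I\subset A$, each of whose connected components is spherical or contained in $K$.
\item Suppose that $A$ is essential. Then either $\pi_R(y)\sim_I\pi_R(y')$ for some $I\subsetneq A$, or else $A\subset K$ and the $K$-residue of $y$ meets the $A^+$-residue containing $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the $K$-residue of $y$. Take $w$ as in Fact \ref{F:basic}(c) and set $I=A\cap wKw^{-1}$. Let $J$ be an essential component of $I$. For $\gamma\in J$ we have $w^{-1}\gamma w\in K$, and $\gamma w$ is longer than $w$. So $w^{-1}$ maps the simple root of $\gamma$ to a simple root. By Fact \ref{F:deodhar}, the element $w$ lies in $W_{J^\perp}$, whence $J=w^{-1}Jw\subset K$. This proves (1).

If $I=A$ is essential, take $J=A$. Some chamber of $R$ is at distance $w\in W_{A^\perp}$ from a chamber of $Q$, which proves (2).
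\end{proof}

\begin{definition}\label{D:levi}
An automorphism $g$ is a \emph{$J$-shift} at the chamber $x$ if $gz\sim_Jz$ for every $z$ in the $J^+$-residue of $x$. A group $G$ of automorphisms is \emph{Levi transitive} if it is transitive on chambers and, whenever $J$ is essential and $x\sim_Jy$, it contains a $J$-shift at $x$ mapping $x$ to $y$. A building is Levi transitive if it admits such a group.
\end{definition}

\begin{lemma}\label{L:criterion}
Let $o$ be a chamber. Suppose that for each $\gamma$ there is a group $G_\gamma$ of automorphisms which stabilises the $\gamma$-panel of $o$ and is transitive on it, and that $G_\gamma$ and $G_\delta$ commute whenever $m_{\gamma,\delta}=2$. Then the $G_\gamma$ generate a Levi transitive group.
\end{lemma}

\begin{proof}
Let $G_J$ be generated by the $G_\gamma$ with $\gamma\in J$. Induction on the length of galleries shows that the orbit $G_Jo$ is the $J$-residue of $o$. In particular $G_\Gamma$ is transitive on chambers. A chamber in the $J^+$-residue of $o$ has the form $h'ho$ with $h'\in G_{J^\perp}$ and $h\in G_J$. For $g\in G_J$ we have $gh'ho=h'gho\sim_Jh'ho$. So $G_J$ consists of $J$-shifts at $o$. Conjugating, we obtain the required shifts at all other chambers.
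\end{proof}

The lemma applies to the Coxeter complex $W$, with $G_\gamma=\{1,\gamma\}$. It also applies to the building of a graph product of groups and, as we will see, to Kac--Moody buildings.

\section{Blocks and joints}\label{S:blocks}

From now on $W$ is infinite, for otherwise $L$ and $L_0$ are interdefinable. Consider a building together with a Levi transitive group as a two-sorted structure. Its language consists of the relations $\sim_J$, the group operation, the action, and the maps $(x,y)\mapsto\pi_R(y)$, where $R$ is the $J$-residue of $x$. Let $T_W$ be the set of sentences true in all such structures of type $(W,\Gamma)$.

Fact \ref{F:basic}(b), Lemma \ref{L:proj}, Levi transitivity and the decomposition of $\sim_A$ along the components of $A$ are first-order statements. So they hold in every model $(M,G)$ of $T_W$. Types of chambers will always be taken in a sublanguage of $L$.

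Fix an infinite cardinal $\kappa$. A model is \emph{large} if it is special, of a fixed cardinality with cofinality greater than $\kappa$ (\emph{cf.}\ \cite[Section 6.1]{TZ}). Every reduct of a large model is $\kappa^+$-saturated and strongly $\kappa^+$-homogeneous, and elementarily equivalent reducts of two large models are isomorphic. Throughout this section, we work in a large model $(M,G)$ of $T_W$.

\begin{definition}
An \emph{alphabet} is a set $\J$ of letters which contains all spherical letters, and which contains every letter included in one of its members. Set $L_\J=\{\sim_K\}_{K\in\J}$. For $A\subset\Gamma$, write $x\approx^\J_Ay$ if $x$ and $y$ are joined by a finite chain of steps $\sim_K$ with $K\in\J$ and $K\subset A$. The classes of $\approx^\J_\Gamma$ are the \emph{$\J$-blocks}.
\end{definition}

As an $L_\J$-structure, $M$ is the disjoint union of its $\J$-blocks, and $G$ permutes them transitively. The language of the smallest alphabet $\J_0$ is interdefinable with $L_0$, and that of the largest alphabet with $L$. We pass from one to the other by adding the essential letters one at a time, in order of increasing size.

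\begin{lemma}[Convexity]\label{L:convex}
If $x$ and $y$ lie in the same $\J$-block and $x\sim_Ay$, then $x\approx^\J_Ay$. Hence an $L_\J$-isomorphism between two $\J$-blocks is an $L$-isomorphism.
\end{lemma}

\begin{proof}
Take a chain from $x$ to $y$ with steps in $\J$ and project it to the $A$-residue of $x$. The endpoints do not move. By Lemma \ref{L:proj}(1), a step $\sim_K$ becomes a step $\sim_I$, where $I\subset A$ and all components of $I$ belong to $\J$. Decompose this step along the components of $I$.
\end{proof}

\begin{lemma}\label{L:many}
Either every $A$-residue is a single $\approx^\J_A$-class, or every $A$-residue has more than $\kappa$ such classes. Which case occurs depends only on $W$, $\J$ and $A$.
\end{lemma}

\begin{proof}
If $W_A=W_{K_1}\cdots W_{K_n}$ for some letters $K_i\subset A$ in $\J$, the first case holds by Fact \ref{F:basic}(a). Otherwise $W_A$ is not a finite union of such products either, since a finite union is contained in one longer product. By the same fact, in a building the chain distance is then unbounded on every $A$-residue. So for all $n$, each $A$-residue contains $n$ chambers no two of which are joined by $n$ steps. These statements belong to $T_W$, and saturation yields the second case.
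\end{proof}

For the rest of this section and in the next, fix an alphabet $\J$ and a letter $J\notin\J$ such that $\J'=\J\cup\{J\}$ is an alphabet. Then $J$ is essential, all letters properly contained in $J$ belong to $\J$, and no member of $\J$ contains $J$. We write $\approx$ for $\approx^\J$.

\begin{definition}
A \emph{block} is a $\J$-block and a \emph{tree} is a $\J'$-block. A \emph{cluster} is a class of $\approx_J$. A \emph{joint} is a class of $\approx^{\J'}_{J^+}$.
\end{definition}

By Lemma \ref{L:convex} applied to $\J'$, the joints are the non-empty intersections of trees with $J^+$-residues. A joint is a union of $J$-residues.

\begin{lemma}\label{L:joint}
Let $R$ be a $J$-residue contained in the joint $Y$.
\begin{enumerate}
\item Every $y\in Y$ lies in the same block as $\pi_R(y)$.
\item If the block $C$ meets $Y$, then $C\cap Y$ is a class of $\approx_{J^+}$ and $C\cap R$ is a cluster. Thus the blocks meeting $Y$ correspond bijectively to the clusters of $R$.
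\item If the blocks $C$ and $C'$ meet $Y$, then some element of $G$ maps $C$ onto $C'$ and stabilises every $J$-residue contained in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join $y$ to $R$ by a chain with steps in $\J'$ contained in $J^+$. Steps inside $J$ commute with steps inside $J^\perp$, so we may arrange that the latter come first. Thus $y\approx_{J^\perp}z$ for some $z\in R$, and $z=\pi_R(y)$ by Fact \ref{F:basic}(b). This proves (1). In particular, a block meeting $Y$ meets $R$, and (2) follows from Lemma \ref{L:convex}. For (3), take a $J$-shift which maps a chamber of $C\cap R$ to a chamber of $C'\cap R$.
\end{proof}

Consider the bipartite graph whose vertices are the blocks and the joints, a block being adjacent to the joints that it meets. Two blocks lie in the same connected component of this graph exactly when they lie in the same tree.

\begin{prop}\label{P:forest}
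The graph of blocks and joints is a forest.
\end{prop}

\begin{proof}
Fix a joint $Y$ and a $J$-residue $R\subset Y$. For a chamber $y$, let $c(y)$ be the cluster of $\pi_R(y)$. No member of $\J$ contains $J$, so Lemma \ref{L:proj}(2) shows that $c$ is constant on blocks.

We claim that $c$ is also constant on every joint $Y_1\neq Y$ in the same tree. Only steps $y\sim_Jy'$ inside $Y_1$ need to be considered. If $c(y)\neq c(y')$, the same lemma places $y$ in the $J^+$-residue containing $R$. As $y$ lies in the tree of $Y$, it lies in $Y$, which is a contradiction.

Now let $C$ and $C'$ be neighbours of $Y$ joined by a path avoiding $Y$. The function $c$ is constant along this path. Its values on $C$ and on $C'$ are $C\cap R$ and $C'\cap R$, so $C=C'$. Hence no cycle passes through $Y$.
\end{proof}

\section{The theory of a Levi transitive building}\label{S:theory}

Let $(M,G)$ and $(M',G')$ be large models of $T_W$.

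\begin{definition}
A subset of $M$ is \emph{convex} if it is a non-empty union of at most $\kappa$ blocks and, whenever it contains two blocks of the same tree, it contains every block on the path between them.
\end{definition}

\begin{prop}\label{P:baf}
Every $L_{\J'}$-isomorphism $f:A\to A'$ between convex subsets of $M$ and $M'$ is elementary for $L_{\J'}$.
\end{prop}

\begin{proof}
Note that $f$ maps blocks onto blocks. We show that the collection of all such maps has the back-and-forth property. Every block is reached from $A$ by finitely many extensions of the following two kinds, so by symmetry it suffices to treat these.

Suppose first that $C$ is a block in a tree disjoint from $A$. By Lemma \ref{L:many}, the model $M'$ has more than $\kappa$ trees. Choose a block $C'$ in a tree disjoint from $A'$, and a block $C_0\subset A$. Take $g\in G$ with $gC=C_0$ and $g'\in G'$ with $g'f(C_0)=C'$. Extend $f$ by $g'fg$ on $C$. No relation of $L_{\J'}$ links $C$ to $A$, or $C'$ to $A'$, so the extension is again an isomorphism between convex sets.

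Suppose next that the block $C\not\subset A$ meets a joint $Y$, which also meets a block $C_0\subset A$. By Lemma \ref{L:joint}(2), there is a joint $Y'$ with $f(C_0\cap Y)=f(C_0)\cap Y'$. Since $Y$ meets two blocks, Lemmas \ref{L:many} and \ref{L:joint}(2) show that $Y'$ meets more than $\kappa$ blocks. Let $C'$ be one of them which is not contained in $A'$. By Lemma \ref{L:joint}(3), there are $g\in G$ and $g'\in G'$ with $gC=C_0$ and $g'f(C_0)=C'$, which stabilise all $J$-residues in $Y$ and in $Y'$, respectively. Extend $f$ by $g'fg$ on $C$.

The sets $A\cup C$ and $A'\cup C'$ are convex. It remains to check $\sim_J$ between $u\in C$ and $v\in A$. By Proposition \ref{P:forest} and convexity, $Y$ is the only joint meeting both $C$ and $A$. Hence
\[ u\sim_Jv\quad\Longleftrightarrow\quad gu\in Y\ \text{ and }\ gu\sim_Jv.\]
For the same reason,
\[ g'fg(u)\sim_Jf(v)\quad\Longleftrightarrow\quad f(gu)\in Y'\ \text{ and }\ f(gu)\sim_Jf(v).\]
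The two right-hand sides are equivalent, which finishes the proof.
\end{proof}

\begin{cor}\label{C:local}
Let $\bar a$ in $M$ and $\bar a'$ in $M'$ be finite, possibly empty, tuples, each contained in one block. If they have the same $L_\J$-type, then they have the same $L_{\J'}$-type.
\end{cor}

\begin{proof}
Some $L_\J$-isomorphism from $M$ onto $M'$ maps $\bar a$ to $\bar a'$. Its restriction to a block containing $\bar a$ is an $L_{\J'}$-isomorphism by Lemma \ref{L:convex}. Apply Proposition \ref{P:baf}.
\end{proof}

In order to count types, we must also compare tuples which are spread over many blocks.

\begin{lemma}[Folding]\label{L:fold}
Let $C_*$ be a block. There is a map $\rho:M\to C_*$ such that:
\begin{enumerate}
\item the restriction of $\rho$ to each block is an $L$-isomorphism onto $C_*$;
\item if $u$ and $v$ lie in the same joint, then $u\sim_Jv$ if and only if $\rho u\sim_J\rho v$.
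\end{enumerate}
\end{lemma}

\begin{proof}
In each tree choose a root block, and map it onto $C_*$ by an element of $G$. We proceed by induction on the distance to the root. Given another block $C$, let $Y$ and $C^-$ be the next joint and the next block on its path to the root. Choose $g_C\in G$ which maps $C$ onto $C^-$ and stabilises the $J$-residues in $Y$. For $u\in C$, set $\rho u=\rho(g_Cu)$. Property (1) is clear.

A joint $Y$ has a unique neighbour $C^-$ closest to the root. By construction, for each $u\in Y$ there is some $u^-\in C^-$ with $u\sim_Ju^-$ and $\rho u=\rho u^-$. So (2) follows from (1), applied to $C^-$.
\end{proof}

\begin{prop}\label{P:stable}
If the $L_\J$-theory of $M$ is $\kappa$-stable, then so is its $L_{\J'}$-theory.
\end{prop}

\begin{proof}
Call a family of at most $\kappa$ chambers \emph{spanning} if the union $A$ of their blocks is convex and, whenever a joint $Y$ meets two blocks of $A$, the family has a member in $C\cap Y$ for every block $C\subset A$ meeting $Y$. Fix $\rho$ as in Lemma \ref{L:fold}.

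\begin{claim}
Let $(a_i)$ and $(b_i)$ be spanning families with the same index set. Suppose that $a_i$ and $a_j$ lie in the same block, resp.\ joint, exactly when $b_i$ and $b_j$ do. If $(\rho a_i)$ and $(\rho b_i)$ have the same $L_\J$-type, then $(a_i)$ and $(b_i)$ have the same $L_{\J'}$-type.
\end{claim}

Choose an $L_\J$-automorphism $\sigma$ of $M$ with $\sigma\rho a_i=\rho b_i$ for all $i$. It stabilises $C_*$, and preserves $\sim_J$ on $C_*$ by Lemma \ref{L:convex}. Let $f$ map the block of $a_i$ onto the block of $b_i$ in such a way that $\rho f=\sigma\rho$. This defines a bijection between two convex sets, which is an isomorphism on each block and maps $a_i$ to $b_i$.

Suppose that $u\sim_Jv$, where $u$ and $v$ lie in distinct blocks of the domain of $f$. Let $Y$ be their joint. There are members $a_i$ and $a_j$ of the family in $Y$, in the blocks of $u$ and of $v$, respectively. By Lemma \ref{L:joint}(2) we have $u\approx_{J^+}a_i$ and $v\approx_{J^+}a_j$. Therefore $f(u)\approx_{J^+}b_i$ and $f(v)\approx_{J^+}b_j$. Since $b_i$ and $b_j$ lie in a common joint, so do $f(u)$ and $f(v)$. Now $\rho u\sim_J\rho v$ gives $\rho f(u)\sim_J\rho f(v)$, and so $f(u)\sim_Jf(v)$ by Lemma \ref{L:fold}(2). The converse is symmetric. The claim now follows from Proposition \ref{P:baf}.

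Every set of size at most $\kappa$ is contained in a spanning set $D$, since two blocks meet at most one common joint. Every chamber $x$ belongs to a finite tuple $\bar x$ such that $D\cup\bar x$ is spanning. Indeed, if the tree of $x$ meets $D$, add a chamber of $C\cap Y$ for each edge $(C,Y)$ of the path from the block of $x$ to the nearest block meeting $D$. Otherwise $x$ alone suffices.

By the claim, the $L_{\J'}$-type of $\bar x$ over $D$ is determined by two data. The first records which entries of $\bar x$ share a block or a joint with each other, or with which elements of $D$. The second is the $L_\J$-type of $\rho\bar x$ over $\rho D$. There are at most $\kappa$ possibilities for each.
\end{proof}

Adding the essential letters one at a time, we obtain Theorem A from Corollary \ref{C:local} and Proposition \ref{P:stable}.

\begin{theorem}\label{T:main}
Two models of $T_W$ which are elementarily equivalent in $L_0$ are elementarily equivalent in $L$. If the $L_0$-theory of a model of $T_W$ is $\kappa$-stable, then so is its $L$-theory.\qed
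\end{theorem}

\begin{remark}\label{R:IP}
The theorem fails for arbitrary buildings. Let $W=(D_\infty\times D_\infty)*\mathbb Z/2\mathbb Z$. Write $J$ and $K$ for the letters of the two dihedral groups, and $\gamma$ for the last generator. Glue $\gamma$-panels and copies of the product of two trivalent trees in a tree-like way, so that each chamber lies in exactly one of each. This gives a building of type $W$, in which each $\gamma$-panel may be chosen freely to have three or four chambers. Its chamber system has bounded valency and is therefore superstable. However, the formula ``some $z$ with $x\sim_Jz\sim_Ky$ has a $\gamma$-panel of size three'' can be made to induce any countable bipartite graph between a $J$-residue and a $K$-residue. So the building can have the independence property.
\end{remark}

\section{Kac--Moody buildings}\label{S:KM}

Let $o$ be a chamber in a model $M$ of $T_W$. Denote by $\B(M)$ the many-sorted structure whose $n$-th sort consists of the chambers joined to $o$ by a gallery of length at most $n$, equipped with the relations $\sim_\gamma$ and the inclusions between the sorts. Up to isomorphism, it does not depend on $o$.

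\begin{lemma}\label{L:balls}
Let $M$ and $M'$ be models of $T_W$.
\begin{enumerate}
\item Finite tuples from $\B(M)$ and $\B(M')$ which have the same type in these structures have the same $L$-type. In particular $\B(M)\equiv\B(M')$ implies $M\equiv M'$.
\item If $\B(M)$ is $\kappa$-stable, then so is $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the models are large. The $\J_0$-block of $o$ is the union of the sorts of $\B(M)$. As an $L_0$-structure, $M$ is a disjoint union of copies of this block. There are infinitely many copies, since $W$ is infinite.

In (1), the tuples correspond under an isomorphism $\B(M)\to\B(M')$, so they have the same $L_0$-type. Apply Corollary \ref{C:local} repeatedly.

For (2), let $D$ have size at most $\kappa$. All chambers in $\J_0$-blocks disjoint from $D$ have the same $L_0$-type over $D$. If a $\J_0$-block $C$ meets $D$, take the centre $o$ in $C$. An automorphism of $\B(M)$ extends by the identity to an $L_0$-automorphism of $M$. So the $L_0$-type over $D$ of a chamber of $C$ is determined by its type in $\B(M)$ over $D\cap C$. Thus the $L_0$-theory is $\kappa$-stable, and Theorem \ref{T:main} applies.
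\end{proof}

If all panels are finite, then so are all sorts of $\B(M)$, and we conclude the following.

\begin{cor}\label{C:finite}
Every locally finite Levi transitive building is $\omega$-stable.\qed
\end{cor}

Fix now a generalised Cartan matrix with Weyl group $W$. For a field $k$, the associated split Kac--Moody group acts on the building $\Delta(k)$, with standard chamber $o$. We use the following facts, from \cite{Ti87} and \cite[Chapter 7]{Ma}. The letter $\gamma$ also denotes the corresponding simple root.
\begin{itemize}
\item Each real root $\beta$ has a root group $U_\beta=\{x_\beta(a):a\in k\}$. For a prenilpotent pair of roots, there is a commutator formula with integer coefficients which do not depend on $k$.
\item The generators $\gamma$ have lifts $n_\gamma$ which satisfy the braid relations, and $n_\gamma x_\beta(a)n_\gamma^{-1}=x_{\gamma\beta}(\pm a)$, with signs independent of $k$.
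\item Set $y_\gamma(a)=x_\gamma(a)n_\gamma$. The map $a\mapsto y_\gamma(a)o$ is a bijection from $k$ onto the set of chambers other than $o$ in the $\gamma$-panel of $o$.
\item The group $G_\gamma=\langle U_\gamma,U_{-\gamma}\rangle$ stabilises this panel and is transitive on it. It commutes with $G_\delta$ if $m_{\gamma,\delta}=2$.
\end{itemize}
By Lemma \ref{L:criterion}, the building $\Delta(k)$ is Levi transitive. The coordinates in the next lemma are the usual ones on Schubert cells (\emph{cf.}\ \cite{RT}).

\begin{lemma}\label{L:coord}
The structure $\B(\Delta(k))$ is interpreted in the field $k$ by parameter-free formulae which do not depend on $k$.
\end{lemma}

\begin{proof}
Let $\gamma_1\cdots\gamma_n$ be a reduced word for $w$. Since a gallery of reduced type is determined by its ends, the map
\[(a_1,\ldots,a_n)\longmapsto y_{\gamma_1}(a_1)\cdots y_{\gamma_n}(a_n)\,o\]
is a bijection from $k^n$ onto the set of chambers at distance $w$ from $o$. Moreover,
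\[y_{\gamma_1}(a_1)\cdots y_{\gamma_n}(a_n)=x_{\beta_1}(\pm a_1)\cdots x_{\beta_n}(\pm a_n)\,n_{\gamma_1}\cdots n_{\gamma_n},\]
where $\beta_1,\ldots,\beta_n$ are the positive roots made negative by $w^{-1}$. Another reduced word for $w$ gives the same product of the $n_\gamma$ and lists the same nilpotent set of roots in a different order. By the commutator formula, the two systems of coordinates are related by polynomials over $\mathbb Z$ which do not depend on $k$.

Choosing one reduced word for each $w$, we identify every ball with a finite disjoint union of powers of $k$. A $\gamma$-panel has a unique chamber closest to $o$. Let $w$ be its distance from $o$ and $\bar a$ its coordinates. The chosen word for $w$, followed by $\gamma$, is reduced, and with respect to it the other chambers of the panel are those with coordinates $(\bar a,b)$, for $b\in k$. Hence $\sim_\gamma$ is uniformly definable.
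\end{proof}

\begin{theorem}\label{T:KM}
For every $L$-sentence $\varphi$, the class of fields $k$ with $\Delta(k)\models\varphi$ is defined, among all fields, by one sentence. If $k$ is $\kappa$-stable, then so is $\Delta(k)$. If $k\preceq k'$, then $\Delta(k)\preceq\Delta(k')$.
\end{theorem}

\begin{proof}
The last two statements follow from Lemmas \ref{L:balls} and \ref{L:coord}. So does the fact that $k\equiv k'$ implies $\Delta(k)\equiv\Delta(k')$.

Let $K$ be an ultraproduct of fields $k_i$. The corresponding ultraproduct $M$ of the buildings $\Delta(k_i)$, together with their groups, is a model of $T_W$. By Lemma \ref{L:coord} we have $\B(M)\cong\B(\Delta(K))$, so $M\equiv\Delta(K)$. Hence the class of fields defined by $\varphi$ and its complement are both closed under ultraproducts and elementary equivalence. The first statement follows.
\end{proof}

\section{Forking}\label{S:forking}

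In this section $\Delta$ is either a locally finite Levi transitive building, in which case we set $\varepsilon=0$, or a Kac--Moody building over an algebraically closed field, in which case $\varepsilon=1$. Its theory is $\omega$-stable. We work in a large elementary extension $(M,G)$, and all sets of parameters have size at most $\kappa$. Types are taken in $L$, with imaginaries allowed. We use Lascar's inequalities freely:
\[\U(a/bE)+\U(b/E)\leq\U(ab/E)\leq\U(a/bE)\oplus\U(b/E).\]

\begin{lemma}\label{L:panel}
If $\varepsilon=1$, then the structure induced on a panel is, up to parameters, a reduct of an algebraically closed field. In particular, panels are strongly minimal.
\end{lemma}

\begin{proof}
We may assume that $M$ comes with the field $K$ which coordinatises its balls around $o$, and that the panel $P$ contains $o$. By Lemma \ref{L:balls}(1), a subset of $P^n$ definable over $o$ is a union of types of the field $K$. By compactness it is definable in $K$. By stability, every definable subset of $P^n$ is definable with parameters from $P$.
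\end{proof}

For an essential letter $J$, the \emph{clusters} of a $J$-residue are, as before, its classes under finite chains of steps $\sim_K$ with $K\subsetneq J$.

\begin{lemma}\label{L:twist}
Let $R$ be a residue of essential type $J$, and let $E$ be a non-empty set of chambers with $\pi_R(E)\subset E$. All chambers of $R$ whose clusters are disjoint from $E$ have the same type over $E$.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be two such chambers, with clusters $X$ and $X'$. Some other cluster meets $E$, so $R$ has more than $\kappa$ clusters by Lemma \ref{L:many}. Using a third chamber if necessary, we may assume that $X\neq X'$.

Let $g$ be a $J$-shift at $x$ with $gx=x'$. It stabilises $R$, so it commutes with $\pi_R$ and maps $\pi_R^{-1}(X)$ onto $\pi_R^{-1}(X')$. Let $\tau$ act as $g$ on $\pi_R^{-1}(X)$, as $g^{-1}$ on $\pi_R^{-1}(X')$, and as the identity elsewhere. This involution fixes $E$ pointwise and maps $x$ to $x'$. We show that it is an $L$-automorphism.

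Suppose that $y\sim_Ky'$. If $y$ and $y'$ project to the same cluster, then $\tau$ acts on both by the same element of $G$. Otherwise, Lemma \ref{L:proj}(2) shows that $J\subset K$, and that the $K$-residue $Q$ of $y$ contains a chamber $z$ of the $J^+$-residue of $x$. Since $gz\sim_Jz$, the element $g$ stabilises $Q$. So $\tau y$ and $\tau y'$ both lie in $Q$.
\end{proof}

By Levi transitivity, all chambers of a residue $R$ of essential type have the same type over the canonical parameter of $R$. Its Lascar rank is the \emph{rank of $R$}. For an essential letter $J$, let $m(J)$ be the least size of a non-spherical subset of $J$, and set
\[e(J)=|J|-m(J)+\varepsilon.\]

\begin{theorem}\label{T:rank}
A residue $R$ of essential type $J$ has rank $\omega^{e(J)}$. If $x$ and $y$ lie in the same cluster of $R$, then $\U(x/y)<\omega^{e(J)}$.
\end{theorem}

\begin{proof}
We use induction on $|J|$ and write $e=e(J)$. A step of spherical type has finite rank, which is $0$ if $\varepsilon=0$. An essential letter $K\subsetneq J$ has $e(K)<e$. The ordinals below $\omega^e$ are closed under $\oplus$, so the second statement follows from Lascar's inequalities.

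Suppose that $R$ has rank greater than $\omega^e$. Then there are two types in $R$, of different ranks at least $\omega^e$, over a common set $E$. Passing to non-forking extensions, we may assume that $E$ is as in Lemma \ref{L:twist}. By the second statement, the realisations of both types lie in clusters disjoint from $E$. This contradicts Lemma \ref{L:twist}.

For the lower bound, assume first that $|J|=m(J)$, so $e=\varepsilon$. The residue $R$ is infinite, which settles the case $\varepsilon=0$. If $\varepsilon=1$, take a reduced word of length $n$ in $J$ and a gallery $x_0,\ldots,x_n$ of this type, choosing each chamber generic in its panel over the previous ones. The gallery lies in $\dcl(x_0,x_n)$, so $\U(x_n/x_0)=n$. Hence $R$ has rank at least $\omega$.

Assume now that $|J|>m(J)$. A non-spherical subset of $J$ of least size is connected. Enlarging it by adjacent vertices, we find an essential letter $K$ with $J=K\cup\{\gamma\}$ and $e(K)=e-1$. Since $J$ is connected, $\gamma\notin K^+$. Set $\alpha=\omega^{e-1}$. Starting from $x_0\in R$, choose chambers
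\[x_0\sim_Ky_1\sim_\gamma x_1\sim_Ky_2\sim_\gamma\cdots\sim_Ky_n\sim_\gamma x_n\]
with $x_i\neq y_i$ and $\U(y_i/D_{i-1})=\alpha$, where $D_{i-1}$ consists of the chambers preceding $y_i$.

Consider the forest of Proposition \ref{P:forest} for the letter $K$ and the alphabet consisting of the spherical letters and the letters properly contained in $K$. Let $C_i$ and $Y_i$ be the block and the joint of $x_i$. Then $y_i\in C_i\cap Y_{i-1}$. We have $C_i\neq C_{i-1}$, because $y_i$ has too large a rank to lie in the cluster of $x_{i-1}$. We have $Y_i\neq Y_{i-1}$, because $\gamma\notin K^+$. So
\[C_0,\,Y_0,\,C_1,\ldots,Y_{n-1},\,C_n\]
is the unique path from $C_0$ to $C_n$. Automorphisms preserve the forest. Hence, if $r_i$ denotes the canonical parameter of the $K^+$-residue of $x_i$, then $r_i\in\dcl(x_0,x_n)$ for $0<i<n$.

An automorphism fixing $D_{i-1}$ and $r_i$ stabilises the tree, and therefore both $Y_{i-1}$ and $Y_i$. So it stabilises $C_i$, and maps $y_i$ into its own cluster. Choose a conjugate $y'$ of $y_i$ over $D_{i-1}r_i$ which is independent from $y_i$ over this set. By induction,
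\[\U(y_i/D_{i-1}r_i)\leq\U(y_i/y')<\alpha.\]
On the other hand, $\alpha\leq\U(y_i/D_{i-1}r_i)\oplus\U(r_i/D_{i-1})$. It follows that $\U(r_i/D_{i-1})\geq\alpha$, and so $\U(r_i/x_0r_1\ldots r_{i-1})\geq\alpha$. Therefore
\[\U(x_n/x_0)\geq\U(r_1\ldots r_{n-1}/x_0)\geq\alpha\cdot(n-1).\]
As $n$ is arbitrary, the rank of $R$ is at least $\omega^e$.
\end{proof}

Taking $J=\Gamma$ yields Theorem C. Over a set $E$ as in Lemma \ref{L:twist}, the chambers of $R$ whose clusters are disjoint from $E$ realise the unique type of rank $\omega^{e(J)}$ in $R$. We denote this stationary type by $q_R$.

\begin{cor}\label{C:trivial}
The type $q_R$ is regular and trivial.
\end{cor}

\begin{proof}
It is regular because its rank is a power of $\omega$. Two realisations in the same cluster fork over $E$, by Theorem \ref{T:rank}. If $x_1,\ldots,x_n$ are realisations in pairwise distinct clusters, then $x_n$ realises $q_R$ over $E\cup\{x_1,\ldots,x_{n-1}\}$. So pairwise independent realisations are independent.
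\end{proof}

To conclude, we use three standard facts on groups of ordinal Lascar rank (\emph{cf.}\ \cite{Pi,Po,Wa}). First, the generic type of a connected group is orthogonal to every trivial regular type. Second, suppose that over some set of parameters a generic element of a group forks with an element of a definable set $P$. By a theorem of Hrushovski, the group then has an infinite $P$-internal quotient by a definable normal subgroup. Third, every group interpretable in an algebraically closed field is isomorphic to an algebraic group.

\begin{theorem}\label{T:groups}
If $\varepsilon=0$, no infinite group is interpretable in $M$. If $\varepsilon=1$, every infinite simple group interpretable in $M$ is isomorphic to an algebraic group over an algebraically closed field.
\end{theorem}

\begin{proof}
Let $H$ be an infinite connected interpretable group, and name the parameters defining it. Consider the following property of a letter $J$:
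\begin{quote}
if $a\in H$ is generic over a set of chambers $E$, and $x\sim_Jy$ for some $y\in E$, then $a$ is generic over $E\cup\{x\}$.
\end{quote}
Suppose that it holds for all singletons. Then it holds for all spherical letters, by following a gallery. We show by induction that it holds for an essential letter $J$.

Let $R$ be the $J$-residue of $y$. After moving $(a,x)$ by an automorphism over $E$, we may assume that it is independent from $\pi_R(E)$ over $E$. So we may assume that $\pi_R(E)\subset E$. If the cluster of $x$ meets $E$, apply the induction hypothesis along a chain of smaller steps. Otherwise $x$ realises $q_R$, which is orthogonal to the generic type of $H$ by Corollary \ref{C:trivial}.

Any two chambers are joined by steps whose types are the components of $\Gamma$. Thus a generic element of $H$ stays generic over every finite set of chambers. This is absurd, as it is definable over such a set.

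Hence a generic element of $H$ forks with an element of some panel $P$, over a set containing a chamber of $P$. In particular $P$ is infinite, so $\varepsilon=1$. If $H$ is simple, then it is $P$-internal, and so is definably isomorphic to a group interpretable in the structure induced on $P$. By Lemma \ref{L:panel}, it is algebraic.
\end{proof}

\end{document}
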